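\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\vspace{3pt}\noindent{\bf #1.}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\us}{u^{\mathsf{s}}}
\newcommand{\uns}{u^{\mathsf{ns}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Robustness of Threshold Policies to\\ Strategic Reward Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Xu, Zhang and Zhu introduced a prophet inequality in which each reward belongs to a player who discloses it selectively, so as to maximize his chance of being chosen. A stopping policy is $\alpha$-robust if it earns an $\alpha$ fraction of the prophet value against such players and still earns half of it when rewards are observed directly. They gave a threshold that is $\frac{1-1/e}{2}\approx0.316$-robust and asked whether $1/2$ is attainable.

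We determine the best robustness of single-threshold policies and answer this question.
(1) For arbitrary distributions, a publicly tossed coin that chooses between two thresholds is $\alpha^*$-robust, and no distribution over thresholds does better. The constant $\alpha^*$ is defined by a scalar differential equation. We prove $0.39\le\alpha^*<0.409$, and numerically $\alpha^*\approx0.402$.
(2) For both randomized and deterministic thresholds, we find the entire trade-off between the strategic and non-strategic ratios. In particular, $\frac{1-1/e}{2}$ is the optimal robustness among all deterministic thresholds.
(3) No policy that acts on posterior means is $1/2$-robust, and randomized player-specific thresholds are not even $0.436$-robust.
\end{abstract}

\section{Introduction}

In the prophet inequality of Krengel and Sucheston \cite{KS77}, a searcher inspects independent non-negative rewards one at a time and may keep only the reward in front of her. She can secure half of the \emph{prophet value} $\OPT$, the expected maximum reward. One fixed threshold suffices for this. Samuel-Cahn \cite{SC84} used the median of the maximum, and Kleinberg and Weinberg \cite{KW12} used $\OPT/2$.

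This guarantee presumes that the searcher sees each reward. A job candidate or a seller, however, controls much of what the searcher learns. Tang, Xu, Zhang and Zhu \cite{TXZZ24} modeled this with Bayesian persuasion \cite{KG11}: the owner of each reward learns the threshold and then designs a signal to maximize his probability of clearing it. They call a policy \emph{$\alpha$-robust} if it is an $\alpha$-approximation against these players and a $1/2$-approximation in the classic setting. Their main theorem states that the threshold $\OPT/2$ is $\frac{1-1/e}{2}$-robust for arbitrary distributions. They also showed that no threshold in a certain classical range does better. They left open whether $1/2$-robustness can be reached by other thresholds, or by thresholds that vary across players.

\xhdr{Our Results}
Our main result (Theorem~\ref{thm:main}) raises the ratio from $0.316$ to a constant $\alpha^*\ge0.39$, with the same notion of robustness and no assumption on the distributions. The searcher tosses one biased coin to choose between two thresholds, and announces the outcome before the players move. The policy depends only on the distribution of the maximum reward, so it works in every arrival order. The ratio $\alpha^*$ is optimal among all randomized thresholds (Proposition~\ref{prop:tight}). More generally, we identify every pair of non-strategic and strategic ratios that a randomized threshold can guarantee.

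We also identify these pairs for deterministic thresholds (Theorem~\ref{thm:det}). The main theorem of \cite{TXZZ24} is one endpoint of the resulting curve, and no deterministic threshold improves it, inside or outside the classical range. The endpoint is fragile: giving up $\eps$ of the non-strategic ratio gains order $\sqrt\eps$ in the strategic one.

Finally, we show that $1/2$-robustness is impossible for much richer policies (Theorem~\ref{thm:dyn}). The table summarizes the bounds. The first two rows are tight, and the last three are not known to be.

\begin{center}
\begin{tabular}{lcc}
\hline
Policy class & Achievable robustness & Upper bound\\
\hline
Deterministic threshold & $(1-1/e)/2$ \cite{TXZZ24} & $(1-1/e)/2$\\
Randomized threshold & $\alpha^*$ & $\alpha^*$\\
Deterministic dynamic thresholds & $(1-1/e)/2$ \cite{TXZZ24} & $3/8$\\
Randomized dynamic thresholds & $\alpha^*$ & $0.436$\\
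Any policy acting on posterior means & $\alpha^*$ & $23/48$\\
\hline
\end{tabular}
\end{center}

Both tight results come from one comparison lemma. We take a candidate worst-case instance and shrink it until its integrated tail first touches that of the given instance. At the point of contact, the given instance pays at least as much as the candidate in both settings simultaneously, although its prophet value is smaller.

\xhdr{Additional Related Work}
If the non-strategic requirement is dropped, the problem is essentially anonymous pricing for value maximizers. For that problem, Deng, Mirrokni and Zhang \cite{DMZ22} proved a ratio of $\frac{1-1/e}{2}$ and an upper bound of $0.479$. Jiang and Skoulakis \cite{JS26} improved the ratio to $1/e$ by a reduction to regular buyers. Their reduction, combined with the theorem of Jin, Lu, Qi, Tang and Xiao \cite{JLQTX19}, gives $1/2.62\approx0.382$.\footnote{An upper bound of $1/2.62$ is also stated in \cite{JS26}. That construction uses the virtual values of triangular distributions as values. These can be negative, so the bound does not apply to non-negative rewards and does not conflict with our results.} These improved bounds give no guarantee in the non-strategic setting. Our ratio exceeds them while keeping the optimal non-strategic guarantee.

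The shape of our hard instances comes from work on anonymous pricing \cite{AHNPY19,JLTX19,JLQTX19}. There, a continuum of small buyers is tuned so that all prices earn the same revenue. We tune a weighted sum of two payoffs instead. The inequalities in our comparison lemma are standard majorization arguments \cite{HLP52}. For randomized thresholds in the classic setting, see \cite{RWW20,Zhang26}.

\section{Preliminary}

\xhdr{Classic prophet inequality}
The rewards $X_1,\dots,X_N$ are independent and non-negative, with known distributions and finite means. Atoms are allowed. Let $M\triangleq\max_iX_i$, and assume $\OPT\triangleq\E[M]>0$. With threshold $T$, the searcher accepts the first reward with $X_i\ge T$. We write $\uns(T)$ for her expected payoff.

\xhdr{Prophet inequality with strategic reward signaling}
We use the model of \cite{TXZZ24}. The searcher announces $T$. Each player $i$ then chooses a signaling scheme, that is, a random map from $X_i$ to a signal. The searcher knows the schemes, sees the signals in order, and accepts the first player whose posterior mean is at least $T$. Each player maximizes $q_i$, his probability of being accepted when he is reached. An optimal scheme exists \cite[Section 3 and Appendix A]{TXZZ24}. We write $\us(T)$ for the searcher's expected payoff. All our bounds hold for every choice of optimal schemes.

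We need only one consequence of optimality. For $T>0$,
\begin{equation}\label{eq:pool}
q_i\ \ge\ \min\bigl\{1,\ \E[X_i\mathbf 1\{X_i\ge T\}]/T\bigr\}.
\end{equation}
Indeed, the player can send a high signal whenever $X_i\ge T$, and also on lower rewards until its total probability equals the right-hand side. This signal has posterior mean at least $T$.

\begin{definition}[Threshold Policies]
A \emph{deterministic threshold policy} computes $T$ from the distributions. A \emph{randomized threshold policy} draws $T$ at random and announces the realized value before the players choose their schemes. Its payoffs are averaged over $T$. A \emph{dynamic threshold policy}, deterministic or randomized, announces a separate threshold $T_i$ for each player.
\end{definition}

\begin{definition}[Robust Policies]
A policy is \emph{$(\beta,\alpha)$-robust} if, on every instance, it earns at least $\beta\cdot\OPT$ in the non-strategic setting and at least $\alpha\cdot\OPT$ in the strategic setting. It is \emph{$\alpha$-robust} if it is $(1/2,\alpha)$-robust.
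\end{definition}

\section{Warm-up: Reducing an Instance to the Distribution of Its Maximum}\label{sec:warm}

We first bound both payoffs using only the distribution of $M$. Let $m$ be the essential infimum of $M$. For $x>m$, define
\[
Q(x)\triangleq-\ln\Pr[M<x],\qquad S(x)\triangleq\int_x^\infty Q,\qquad Z(x)\triangleq\int_x^\infty(e^Q-1).
\]
The function $Q$ is non-increasing, and $S\le Z<\infty$ because $\E[M]<\infty$. For $T>m$, put
\[
a(T)\triangleq T\bigl(1-e^{-Q(T)}\bigr)+e^{-Q(T)}Z(T),\qquad
b(T)\triangleq T\bigl(1-e^{-Q(T)-S(T)/T}\bigr),
\]
and put $a(m)=b(m)\triangleq m$.

\begin{proposition}[Lower Bounding Both Payoffs]\label{prop:payoffs}
For every $T\ge m$ and every arrival order, $\uns(T)\ge a(T)$ and $\us(T)\ge b(T)$.
\end{proposition}

\begin{proof}
If $T=m$, some reward is at least $T$ almost surely, so both payoffs are at least $T$. Let $T>m$, and write $F_i(x)=\Pr[X_i<x]$.

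Fix $x>T$. In the non-strategic setting, the accepted reward is at least $x$ whenever $M\ge x$ and no reward lies in $[T,x)$. Since $1-F_i(x)+F_i(T)\ge F_i(T)/F_i(x)$, this event has probability
\[
\prod_i\bigl(1-F_i(x)+F_i(T)\bigr)-\prod_iF_i(T)\ \ge\ e^{-Q(T)}\bigl(e^{Q(x)}-1\bigr).
\]
Integrating over $x>T$ and adding $T\Pr[M\ge T]$ gives $\uns(T)\ge a(T)$.

For the strategic setting, let $s_i=\E[(X_i-T)^+]$. For $x\ge T$ we have $-\ln F_i(x)\le(1-F_i(x))/F_i(T)$. Together with \eqref{eq:pool}, this gives
\[
1-q_i\le\Bigl(F_i(T)-\frac{s_i}{T}\Bigr)^+\le F_i(T)\exp\Bigl(-\frac{s_i}{TF_i(T)}\Bigr)
\le F_i(T)\exp\Bigl(\frac1T\int_T^\infty\ln F_i\Bigr).
\]
Hence $\us(T)\ge T\bigl(1-\prod_i(1-q_i)\bigr)\ge b(T)$.
\end{proof}

Next we describe the candidate worst cases.

\begin{definition}[Profile]
A \emph{profile} is a continuous, non-increasing, integrable function $\Lambda:(1,\infty)\to[0,\infty)$. Its \emph{value} is $V_\Lambda\triangleq2+\int_1^\infty(1-e^{-\Lambda})$. For $x>1$, let
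\begin{align*}
S_\Lambda(x)&\triangleq1+\int_x^\infty\Lambda,&
A_\Lambda(x)&\triangleq x\bigl(1-e^{-\Lambda(x)}\bigr)+e^{-\Lambda(x)}Z_\Lambda(x),\\
Z_\Lambda(x)&\triangleq1+\int_x^\infty(e^\Lambda-1),&
B_\Lambda(x)&\triangleq x\bigl(1-e^{-\Lambda(x)-S_\Lambda(x)/x}\bigr).
\end{align*}
At $x=1$, set $A_\Lambda(1)\triangleq1$, and define $S_\Lambda(1)$ and $B_\Lambda(1)$ as limits from the right.
\end{definition}

Note that $A_\Lambda\ge1$ and $0<B_\Lambda(1)\le1$. A profile stands for the following limiting instance. A sure reward of $1$ arrives first. A stream of rare rewards follows in increasing order, none of which exceeds $x$ with probability $e^{-\Lambda(x)}$. Last come many \emph{long shots}: very large, very unlikely rewards of total mean $1$. The quantities $V_\Lambda$, $A_\Lambda$ and $B_\Lambda$ are the prophet value and the two payoffs of this instance.

\begin{lemma}[Comparison with a Profile]\label{lem:compare}
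For every profile $\Lambda$ and every instance, there are a threshold $T\ge m$ and a point $x\ge1$ such that
\[
a(T)>\frac{A_\Lambda(x)}{V_\Lambda}\cdot\OPT\qquad\text{and}\qquad b(T)>\frac{B_\Lambda(x)}{V_\Lambda}\cdot\OPT.
\]
\end{lemma}

\begin{proof}
Call a scale $c>0$ \emph{admissible} if $c\ge m$ and $S(cy)\le cS_\Lambda(y)$ for all $y>1$.

\emph{Step 1: every admissible $c$ satisfies $\OPT<cV_\Lambda$.}
Rescale the rewards so that $c=1$. Then $\int_y^\infty(Q-\Lambda)\le1$ for all $y\ge1$. By concavity,
\[
\OPT\le1+\int_1^\infty(1-e^{-Q})\le1+\int_1^\infty(1-e^{-\Lambda})+\int_1^\infty e^{-\Lambda}(Q-\Lambda).
\]
The function $e^{-\Lambda}$ is non-decreasing with values in $[0,1]$, so it is an average of indicators of half-lines $(y,\infty)$. The last integral is therefore at most $1$, and $\OPT\le V_\Lambda$. The inequality is strict: either $Q=\Lambda$ almost everywhere and the last integral is $0$, or the concavity bound is strict.

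\emph{Step 2: choosing the scale.}
For $c>m$, let $R(c)=\max_{y\ge1}S(cy)/(cS_\Lambda(y))$. Since $S$ is continuous and vanishes at infinity, and $S_\Lambda\ge1$, the maximum is attained, $R$ is continuous, and $R(c)\to0$ as $c\to\infty$. Take $c=\inf\{c'>m:R(c')\le1\}$. Step 1 gives $c\ge\OPT/V_\Lambda>0$. By continuity $c$ is itself admissible, so $\OPT<cV_\Lambda$.

It remains to find $T$ and $x$ with $a(T)\ge cA_\Lambda(x)$ and $b(T)\ge cB_\Lambda(x)$. If $c=m$, take $T=m$ and $x=1$. Otherwise $R(c)=1$. Rescale so that $c=1$, and let $T=x$ be a maximizer in the definition of $R(1)$.

\emph{Step 3: the point of contact.}
We have $S\le S_\Lambda$ on $[1,\infty)$, with equality at $x$. Hence
\begin{equation}\label{eq:major}
\int_x^\infty(Q-\Lambda)=1,\qquad\int_x^y(Q-\Lambda)\ge0\quad\text{for all }y>x.
\end{equation}
Letting $y\downarrow x$ gives $Q(x)\ge\Lambda(x^+)$. Since $S(x)=S_\Lambda(x)$, it follows that $b(x)\ge B_\Lambda(x)$.

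If $x=1$, then $Z(1)\ge S(1)\ge1$, so $a(1)\ge1=A_\Lambda(1)$. Suppose $x>1$. Then $\int_y^x(Q-\Lambda)\le0$ for $1<y<x$, and letting $y\uparrow x$ gives $Q(x)\le\Lambda(x)$. Thus $Q(x)=\Lambda(x)$. By convexity,
\[
Z(x)\ge\int_x^\infty(e^\Lambda-1)+\int_x^\infty(Q-\Lambda)+\int_x^\infty(e^\Lambda-1)(Q-\Lambda).
\]
On $[x,\infty)$, the function $e^\Lambda-1$ is bounded and non-increasing with limit $0$. It is therefore a non-negative combination of indicators of intervals $[x,y)$, and the last integral is non-negative by \eqref{eq:major}. So $Z(x)\ge Z_\Lambda(x)$, which gives $a(x)\ge A_\Lambda(x)$.
\end{proof}

Conversely, every profile is approached by finite instances. The proof is a discretization, given in Appendix~\ref{apx:warm}.

\begin{lemma}[Realizing a Profile]\label{lem:realize}
For every profile $\Lambda$ and $\eps\in(0,1)$, there is an instance with $\OPT\ge V_\Lambda-\eps$ in which every threshold $T$ satisfies one of the following:
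\begin{itemize}
\item[(a)] $\uns(T)\le1$ and $\us(T)\le1$;
\item[(b)] $\uns(T)\le A_\Lambda(x)$ and $\us(T)\le B_\Lambda(x)/(1-\eps)$ for some $x>1$ with $\Lambda(x)>0$.
\end{itemize}
\end{lemma}

\section{Achieving the Optimal \texorpdfstring{$\alpha^*$}{alpha*}-robustness for Arbitrary Distributions}\label{sec:main}

Let $\psi(w)\triangleq1-(1+w)e^{-w}$. For $\theta\in[0,1]$, define $W_\theta$ and $\Lambda_\theta$ on $(1,\infty)$ by
\begin{equation}\label{eq:ode}
W_\theta'(x)=-\theta\,\frac{x\,\psi(W_\theta(x)/x)}{x-1},\quad W_\theta(\infty)=1,\qquad
\Lambda_\theta(x)\triangleq\theta\int_x^\infty\frac{\psi(W_\theta(y)/y)}{y-1}\dd y.
\end{equation}
In the variable $z=1/x$, the equation reads $\mathrm dW/\mathrm dz=\theta\psi(zW)/(z^2(1-z))$ with $W=1$ at $z=0$. The right-hand side is smooth for $z\in[0,1)$ and $0\le\psi\le1$, so there is a unique solution on all of $[0,1)$. Set
\[
C(\theta)\triangleq2+\int_1^\infty\bigl(1-e^{-\Lambda_\theta(x)}\bigr)\dd x,\qquad
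\alpha^*\triangleq\inf_{0<\theta\le1}\ \frac1\theta\Bigl(\frac1{C(\theta)}-\frac{1-\theta}2\Bigr).
\]

\begin{theorem}\label{thm:main}
There is a randomized threshold policy that is $\alpha^*$-robust for arbitrary distributions. More generally, there is a $(\beta,\alpha)$-robust randomized threshold policy whenever
\begin{equation}\label{eq:region}
(1-\theta)\beta+\theta\alpha\le\frac1{C(\theta)}\qquad\text{for all }\theta\in[0,1].
\end{equation}
On each instance, the policy mixes at most two thresholds and depends only on the distribution of $M$.
\end{theorem}

\begin{proposition}[Tightness of Theorem~\ref{thm:main}]\label{prop:tight}
If a randomized threshold policy is $(\beta,\alpha)$-robust, then \eqref{eq:region} holds. In particular, no such policy is $\alpha$-robust for $\alpha>\alpha^*$.
\end{proposition}

\begin{proposition}[The Value of $\alpha^*$]\label{prop:value}
We have $0.39\le\alpha^*\le\frac12-\frac1{4e}<0.409$.
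\end{proposition}

\begin{remark}
Proposition~\ref{prop:value} is proved in Appendix~\ref{apx:main}. Numerical integration of \eqref{eq:ode} indicates that $\alpha^*\approx0.402$, with the infimum near $\theta=0.65$, and that $1/C(1)\approx0.404$. These two decimals are not proved, and no proof uses them.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:tight}}

Equation \eqref{eq:ode} is chosen so that all thresholds have the same weighted payoff.

\begin{lemma}[Equalizing Profiles]\label{lem:equal}
For each $\theta\in[0,1]$, the function $\Lambda=\Lambda_\theta$ is a profile of value $C(\theta)$, and
\[
(1-\theta)A_\Lambda(x)+\theta B_\Lambda(x)=1\qquad\text{for all }x\ge1.
\]
\end{lemma}

\begin{proof}
Since $\psi(w)\le\min\{1,w^2/2\}$, we have $\Lambda(x)=O(x^{-2})$ at infinity and $\Lambda(x)=O(\ln\frac1{x-1})$ near $1$. So $\Lambda$ is a profile, and its value is $C(\theta)$ by definition.

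Write $k=-\Lambda'=\theta\psi(W_\theta/x)/(x-1)$. The functions $x\Lambda+S_\Lambda$ and $W_\theta$ both have derivative $-xk$ and tend to $1$ at infinity, so they coincide. Thus $x-B_\Lambda=xe^{-W_\theta/x}$. Also $x-A_\Lambda=e^{-\Lambda}(x-Z_\Lambda)$. Differentiating these two identities gives
\[
A_\Lambda'=-k\,(x-A_\Lambda),\qquad B_\Lambda'=\psi(W_\theta/x)-k\,(x-B_\Lambda).
\]
Therefore $E\triangleq(1-\theta)A_\Lambda+\theta B_\Lambda-1$ satisfies
\[
E'=\theta\psi(W_\theta/x)-k\,(x-1-E)=kE.
\]
So $Ee^{\Lambda}$ is constant. It tends to $0$ at infinity, hence $E=0$ on $(1,\infty)$.

At $x=1$ we have $A_\Lambda(1)=1$, which settles $\theta=0$. If $\theta>0$, then $\Lambda(1^+)=\infty$, because $\psi(W_\theta(y)/y)\ge\psi(1/2)$ on $(1,2)$. Hence $B_\Lambda(1)=1$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an instance and a pair $(\beta,\alpha)$ satisfying \eqref{eq:region}. By Lemmas~\ref{lem:compare} and~\ref{lem:equal}, for each $\theta\in[0,1]$ there is a threshold $T\ge m$ with
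\begin{equation}\label{eq:strict}
(1-\theta)a(T)+\theta b(T)>\OPT/C(\theta).
\end{equation}
Let $\mathcal P$ be the convex hull of the points $(a(T),b(T))/\OPT$ over $T\ge m$. Suppose that $\mathcal P$ misses the open quadrant $(\beta,\infty)\times(\alpha,\infty)$. A line then separates the two sets, and its normal can be written as $(1-\theta,\theta)$ with $\theta\in[0,1]$. Every $(s,t)\in\mathcal P$ thus satisfies
\[
(1-\theta)s+\theta t\le(1-\theta)\beta+\theta\alpha\le1/C(\theta),
\]
which contradicts \eqref{eq:strict}.

So some point of $\mathcal P$ dominates $(\beta,\alpha)$. This point lies in a polygon spanned by finitely many of the generating points. Move it in the direction $(1,1)$ as far as the polygon allows. It is then a mixture of at most two generating points. By Proposition~\ref{prop:payoffs}, the same mixture of thresholds gives the required payoffs. The construction used only $a$, $b$ and $\OPT$, which are determined by the distribution of $M$.

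Finally, $C(0)=2$, so $(1/2,\alpha)$ satisfies \eqref{eq:region} exactly when $\alpha\le\alpha^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Apply Lemma~\ref{lem:realize} to $\Lambda_\theta$. By Lemma~\ref{lem:equal}, every threshold in the resulting instance satisfies $(1-\theta)\uns(T)+\theta\us(T)\le1/(1-\eps)$. So does every mixture of thresholds. Since $\OPT\ge C(\theta)-\eps$, letting $\eps\to0$ gives \eqref{eq:region}.
\end{proof}

\section{Achieving the Optimal Trade-off with Deterministic Thresholds}\label{sec:det}

The same two lemmas determine what can be done without a coin. Here the answer is explicit. For $\theta=1$, substitution shows that \eqref{eq:ode} is solved by
\[
W_1(x)=-x\ln(1-1/x),\qquad\Lambda_1(x)=\sum_{j\ge2}\frac{j-1}{j^2}\,x^{-j}.
\]
The function $r\mapsto r(1-e^{-1/r})$ increases from $1-1/e$ to $1$ on $[1,\infty]$. For $\kappa\in[1-1/e,1]$, let $r_\kappa$ be the point where it equals $\kappa$. With $\Lambda_1(\infty)=0$, define
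\[
\Lambda^\kappa(x)\triangleq\bigl(\Lambda_1(x/\kappa)-\Lambda_1(r_\kappa/\kappa)\bigr)^+,\qquad
D(\kappa)\triangleq2+\int_1^{r_\kappa}\bigl(1-e^{-\Lambda^\kappa(x)}\bigr)\dd x.
\]
Both $r_\kappa$ and $r_\kappa/\kappa=1/(1-e^{-1/r_\kappa})$ increase with $\kappa$. So $\Lambda^\kappa$ increases with $\kappa$ and is dominated by $\Lambda_1$. It follows that $D$ is continuous and strictly increasing, from $D(1-1/e)=2$ to $D(1)=C(1)$.

\begin{theorem}\label{thm:det}
Let $\kappa\in[1-1/e,1]$ and $\beta=1/D(\kappa)$. A $(\beta,\alpha)$-robust deterministic threshold policy exists if and only if $\alpha\le\kappa/D(\kappa)$. In particular, no deterministic threshold policy is $\alpha$-robust for $\alpha>\frac{1-1/e}2$.
\end{theorem}

\begin{proof}
The function $\Lambda=\Lambda^\kappa$ is a profile of value $D(\kappa)$, and it is positive exactly on $(1,r_\kappa)$. On that interval, $x\Lambda+S_\Lambda$ and $\kappa W_1(x/\kappa)=-x\ln(1-\kappa/x)$ both have derivative $x\Lambda'$. Both tend to $1$ at $r_\kappa$, so they coincide. Hence $B_\Lambda=\kappa$ on $(1,r_\kappa)$. For $x\ge r_\kappa$, we have $B_\Lambda(x)=x(1-e^{-1/x})\ge\kappa$. Thus $A_\Lambda\ge1$ and $B_\Lambda\ge\kappa$ on $[1,\infty)$. Lemma~\ref{lem:compare} and Proposition~\ref{prop:payoffs} give a threshold with the two ratios $1/D(\kappa)$ and $\kappa/D(\kappa)$.

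For the converse, the case $\kappa=1$ follows from Proposition~\ref{prop:tight} with $\theta=1$. Let $\kappa<\kappa'\le1$, and apply Lemma~\ref{lem:realize} to $\Lambda^{\kappa'}$ with $\eps$ so small that $\OPT>D(\kappa)$. A threshold of type (a) has $\uns(T)\le1<\beta\cdot\OPT$, so the policy cannot use it. A threshold of type (b) has $\us(T)\le\kappa'/(1-\eps)$. Therefore $\alpha\le\kappa'/((1-\eps)D(\kappa))$. Let $\eps\to0$ and then $\kappa'\downarrow\kappa$.
\end{proof}

\begin{remark}[The Two Ends of the Curve]
At $\kappa=1$, one threshold earns $\OPT/C(1)\ge0.39\cdot\OPT$ in both settings. By Proposition~\ref{prop:tight}, lowering $\beta$ further gains nothing. At the other end, let $\kappa=1-1/e+\delta$ with $\delta$ small. Then $r_\kappa-1=\Theta(\delta)$ and $\Lambda^\kappa(x)=\Theta(r_\kappa-x)$ on $(1,r_\kappa)$, so $D(\kappa)=2+\Theta(\delta^2)$. The best strategic ratio at $\beta=1/2-\eps$ is therefore $\frac{1-1/e}2+\Theta(\sqrt\eps)$.
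\end{remark}

\section{Ruling Out \texorpdfstring{$\frac12$}{1/2}-robustness for Dynamic Policies}\label{sec:dyn}

We now let the searcher treat the players differently. The broadest class we consider consists of all stopping policies whose decisions depend on the distributions, on the posterior means seen so far, and on announced or hidden coins. We require that the players have best responses, so that the strategic payoff is defined. We do not let the searcher punish a player for his choice of scheme, since she could then simply demand full disclosure.

\begin{theorem}\label{thm:dyn}
\leavevmode
\begin{itemize}
\item[(i)] No policy in the class above is $\alpha$-robust for $\alpha>23/48$.
\item[(ii)] No randomized dynamic threshold policy is $0.436$-robust.
\item[(iii)] No deterministic dynamic threshold policy is $\alpha$-robust for $\alpha>3/8$.
\end{itemize}
\end{theorem}

All three parts use one family of instances. A sure reward and a group of long shots are each worth slightly less than $\OPT/2$. The long-shot players also hold rare rewards of moderate size. To reach $\OPT/2$ in the non-strategic setting, the searcher must be willing to accept these moderate rewards. A strategic player exploits this by diluting his long shot into a frequent moderate signal, which ends the search too early. The proof is in Appendix~\ref{apx:dyn}.

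\section{Conclusion and Future Directions}

We have determined all pairs of non-strategic and strategic ratios that a single threshold can guarantee, with and without randomization. One public coin raises the optimal robustness from $\frac{1-1/e}2$ to $\alpha^*\ge0.39$. This exceeds what any deterministic dynamic threshold policy can guarantee, and no policy acting on posterior means reaches $1/2$.

We have not determined the optimal ratios for dynamic thresholds. They lie in $[\frac{1-1/e}2,\frac38]$ for deterministic policies and in $[\alpha^*,0.436]$ for randomized ones. Closing these gaps seems to need a different reduction, because a dynamic policy can use information about individual players that the distribution of the maximum does not record.

\appendix

\section{Missing Proofs in Section~\ref{sec:warm}}\label{apx:warm}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Choose a grid $1=x_0<x_1<\dots<x_{n+1}$, and let $\mu_j=\Lambda(x_j)-\Lambda(x_{j+1})$ for $1\le j\le n$. We require that $\Lambda(x_j)>0$ and $x_j\mu_j\le\eps$ for these $j$, and that
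\[
\Sigma\triangleq\sum_{j=1}^n(x_j-x_{j-1})\bigl(1-e^{-\Lambda(x_j)+\Lambda(x_{n+1})}\bigr)\ge V_\Lambda-2-\eps/2.
\]
To obtain this, take $x_1$ close to $1$ and $x_{n+1}$ far enough along the support of $\Lambda$, and then refine the grid between them. If $\Lambda\equiv0$, take $n=0$.

The players arrive in the following order. Player $0$ has the constant reward $1$. For $1\le j\le n$, player $j$ has reward $x_j$ with probability $1-e^{-\mu_j}$, and $0$ otherwise. Last come $n'\ge1/\eps$ long shots, each with reward $K$ with probability $1/(n'K)$, and $0$ otherwise. As $K\to\infty$, the prophet value tends to $2+\Sigma$. Fix $K>x_n$ so large that $\OPT\ge V_\Lambda-\eps$.

If $T\le1$, player $0$ is accepted in both settings. If $T>x_n$, only long shots can be accepted, and their total mean is $1$. In both cases (a) holds. Otherwise $x_{k-1}<T\le x_k$ for some $1\le k\le n$. We prove (b) with $x=x_k$.

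\emph{Non-strategic payoff.}
Since $x-A_\Lambda=e^{-\Lambda}(x-Z_\Lambda)$, the inequality
\[
A_\Lambda(x_j)\ge(1-e^{-\mu_j})\,x_j+e^{-\mu_j}A_\Lambda(x_{j+1})
\]
is equivalent to $Z_\Lambda(x_j)-Z_\Lambda(x_{j+1})\ge(x_{j+1}-x_j)(e^{\Lambda(x_{j+1})}-1)$. This holds because $\Lambda$ is non-increasing. After player $n$, the searcher earns at most $1\le A_\Lambda(x_{n+1})$. Backward induction gives $\uns(T)\le A_\Lambda(x_k)$.

\emph{Strategic payoff.}
Only players $k,\dots,n$ and the long shots can be accepted. Let $\lambda_i\le\eps$ denote their means. Summation by parts shows that
\[
\sum_i\lambda_i\le1+\sum_{j=k}^nx_j\mu_j\le x\Lambda(x)+S_\Lambda(x)\triangleq W.
\]
For each of these players, \eqref{eq:pool} gives $Tq_i\ge\lambda_i$. On the other hand, the expected reward collected from him when he is reached lies between $Tq_i$ and $\lambda_i$. So $q_i=\lambda_i/T$, and accepted signals have posterior mean exactly $T$. Using $1-y\ge e^{-y/(1-\eps)}$ for $0\le y\le\eps$, we get
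\[
\us(T)=T\Bigl(1-\prod_i\Bigl(1-\frac{\lambda_i}T\Bigr)\Bigr)\le T\bigl(1-e^{-W/((1-\eps)T)}\bigr)
\le\frac{T(1-e^{-W/T})}{1-\eps}\le\frac{B_\Lambda(x)}{1-\eps}.
\]
The last two steps use that $T(1-e^{-W/T})$ is concave in $W$ and increasing in $T$.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:main}}\label{apx:main}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
Fix $\theta\in(0,1]$. We work in the variable $z=1/x$, and write $W$ for $W_\theta$ and $G$ for $e^{-\Lambda_\theta}$. Equation \eqref{eq:ode} becomes
\[
(1-z)\dd W=\theta\,\psi(zW)\,z^{-2}\dd z,\qquad \mathrm dG=-zG\dd W,
\]
with $W=G=1$ at $z=0$. Let $I\triangleq\int_0^1G\,\psi(zW)\,z^{-2}\dd z$. Integration by parts gives
\begin{equation}\label{eq:I}
C(\theta)-2=\int G\,(1-z)\dd W=\theta I,\qquad\text{so}\qquad
\frac1\theta\Bigl(\frac1{C(\theta)}-\frac{1-\theta}2\Bigr)=\frac12-\frac I{2C(\theta)}.
\end{equation}
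By comparison of solutions, $1\le W\le W_1=-\ln(1-z)/z$. Hence $\Lambda_\theta\le\theta\Lambda_1$.

\emph{Upper bound.}
As $\theta\to0$, we have $G\to1$ pointwise and $C(\theta)\to2$. By Fatou's lemma, $\liminf I\ge\int_0^1\psi(z)z^{-2}\dd z=1/e$. Now \eqref{eq:I} gives $\alpha^*\le\frac12-\frac1{4e}$.

\emph{Lower bound.}
Let $\gamma=0.22$. By \eqref{eq:I}, it suffices to show that $I\le\gamma C(\theta)$, that is, $(1-\gamma\theta)I\le0.44$. Define
\[
U(z,W)\triangleq\int_z^1\frac{\psi(rW)}{r^2}\dd r=\frac{1-e^{-zW}}z-1+e^{-W}.
\]
A direct computation gives $\partial_WU-zU=(1-z)\chi(z,W)$, where
\[
\chi(z,W)\triangleq2\,\frac{e^{-zW}-e^{-W}}{1-z}-1+e^{-W}.
\]
Along the solution, $GU$ equals $1/e$ at $z=0$ and tends to $0$ as $z\to1$. Its differential is
\[
\mathrm d(GU)=-G\,\psi(zW)\,z^{-2}\dd z+G\,(1-z)\,\chi\dd W.
\]
Integrating, and subtracting $\gamma\theta I=\gamma\int G(1-z)\dd W$, we obtain
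\[
(1-\gamma\theta)I=\frac1e+\int G\,(1-z)(\chi-\gamma)\dd W\le\frac1e+\int(1-z)(\chi-\gamma)^+\dd W.
\]
The fraction in $\chi$ is the average of $We^{-rW}$ over $r\in[z,1]$. So, for fixed $W$, the last integrand is non-increasing in $z$. Since $W_\theta\le W_1$, the solution for $\theta=1$ reaches each value of $W$ at a value of $z$ that is no larger. The last integral is therefore largest when $\theta=1$, which gives
\begin{equation}\label{eq:final}
(1-\gamma\theta)I\le\frac1e+\int_0^1\rho(z)\bigl(\chi(z,W_1)-\gamma\bigr)^+\dd z,
\end{equation}
where
\[
\rho(z)\triangleq(1-z)\frac{\mathrm dW_1}{\mathrm dz}=\frac{z+(1-z)\ln(1-z)}{z^2}=\sum_{j\ge0}\frac{z^j}{(j+1)(j+2)}.
\]
The function $\rho$ is convex, with $\rho(0)=1/2$ and $\rho(0.6)<0.65$. Thus $\rho(z)\le\frac12+\frac z4$ on $[0,0.6]$. Next, $e^{-zW_1}=1-z$ gives
\[
\chi(z,W_1)=1-\frac{1+z}{1-z}\,e^{-W_1}=1-\frac{1+z}e\exp\Bigl(\sum_{j\ge1}\frac{z^j}{j(j+1)}\Bigr)
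\le1-\frac1e\Bigl(1+\frac32z+\frac{19}{24}z^2\Bigr).
\]
Comparing coefficients, $\chi(z,W_1)-\gamma\le(0.58-z)(0.718+0.29z)$. The integral in \eqref{eq:final} is thus at most
\[
\int_0^{0.58}\Bigl(\frac12+\frac z4\Bigr)(0.58-z)(0.718+0.29z)\dd z<0.0717.
\]
Since $1/e+0.0717<0.44$, the proof is complete.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:dyn}}\label{apx:dyn}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
\emph{The instances.}
Fix finite measures $\eta_1,\dots,\eta_n$ on $[1,\infty)$ with finite first moments, and assume that $\Gamma\triangleq\sum_i\int(v-1)\dd\eta_i>0$. For small $\eps>0$, put $\ell=1-\eps\Gamma/2$ and $K=\eps^{-2}$, and write $t_i=i/n$. Player $0$ arrives first and has the constant reward $\ell$. For $1\le i\le n$, the reward of player $i$ is a long shot $K$ with probability $\ell/(nK)$, a \emph{moderate reward} according to the measure $\eps\eta_i$, and $0$ otherwise. All $O(\cdot)$ terms below depend only on $n$ and the measures $\eta_i$.

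The prophet can take a long shot when exactly one occurs, take a moderate reward when it is the only non-zero reward after player $0$, and take $\ell$ otherwise. Hence
\[
\OPT\ge2\ell+\eps\Gamma-O(\eps^2)=2-O(\eps^2).
\]
Let $\Phi\triangleq\us+(\uns-1)/\eps$. An $\alpha$-robust policy therefore has $\Phi\ge2\alpha-O(\eps)$ on average over its coins.

\emph{A general bound.}
Condition on the announced coins. Accepting player $0$ gives $\Phi=\ell-\Gamma/2\le1-\Gamma/2$. Now condition on rejecting him. Let $\pi_i(v)$ be the probability that player $i$ is accepted when he is reached and has posterior mean $v$. We use $\pi_i$ only in cases where it does not depend on earlier signals.

In the non-strategic setting, player $i$ is reached with probability at most $\prod_{j<i}(1-\eps\int\pi_j\dd\eta_j)$. He then contributes at most $\ell/n+\eps\int v\,\pi_i(v)\dd\eta_i$. In the strategic setting, he contributes at most his mean $1/n+O(\eps)$ when reached. Summing over $i$,
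\begin{align}
\frac{\uns-1}\eps&\le-\frac\Gamma2+\sum_i\int\pi_i(v)\,(v-1+t_i)\dd\eta_i+O(\eps),\label{eq:ns}\\
\us&\le\frac1n\sum_{i=1}^n\ \prod_{1\le j<i}(1-q_j)+O(\eps).\label{eq:s}
\end{align}
Suppose that every policy in a given class satisfies
\begin{equation}\label{eq:cert}
\frac1n\sum_{i=1}^n\ \prod_{1\le j<i}(1-q_j)+\sum_i\int\pi_i(v)\,(v-1+t_i)\dd\eta_i\le1+O(\eps).
\end{equation}
Then $\Phi\le1-\Gamma/2+O(\eps)$ whether or not player $0$ is accepted. Letting $\eps\to0$ gives
\begin{equation}\label{eq:alpha}
\alpha\le\frac12-\frac\Gamma4.
\end{equation}

\emph{Part (i).}
Take $n=2$. Let $\eta_1$ be a mass of $1/12$ at $v=2$, and let $\eta_2=0$, so that $\Gamma=1/12$. Only $\pi_1$ enters the bounds, and the history before player $1$ is constant. Player $1$ can pool his non-zero rewards with zeros to produce posterior mean exactly $2$ with probability $\E[X_1]/2\ge\ell/4$. So his best response has $q_1\ge\pi_1(2)/4-O(\eps)$. The left-hand side of \eqref{eq:cert} is then at most
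\[
1-\frac{\pi_1(2)}8+\frac1{12}\cdot\frac32\,\pi_1(2)+O(\eps)=1+O(\eps).
\]
By \eqref{eq:alpha}, $\alpha\le23/48$.

\emph{Part (ii).}
Let $\omega(t)=(1-e^{-t})/t$, and define
\[
w_j\triangleq\frac1{n^2}\sum_{i>j}\omega(t_i),\qquad\mathrm d\eta_j(v)\triangleq\frac{w_j\dd v}{v^2(v-1+t_j)}\quad(v\ge1).
\]
Given the announced thresholds, put $h_j=1/\max\{1,T_j\}$. The second sum in \eqref{eq:cert} then equals $\sum_jw_jh_j$.

We have $q_j\ge h_j/n-O(\eps)$. This follows from \eqref{eq:pool} if $T_j\le K$, and from $h_j<\eps^2$ otherwise. Moreover, $e^{-H}\le1-\omega(t)H$ for $0\le H\le t$, by convexity. Applying this with $H=\frac1n\sum_{j<i}h_j\le t_i$ gives
\[
\frac1n\sum_i\prod_{j<i}(1-q_j)\le\frac1n\sum_i\Bigl(1-\frac{\omega(t_i)}n\sum_{j<i}h_j\Bigr)+O(\eps)=1-\sum_jw_jh_j+O(\eps).
\]
So \eqref{eq:cert} holds, and it remains to estimate $\Gamma=\sum_jw_j\,g(t_j)$, where
\[
g(t)\triangleq\int_1^\infty\frac{(v-1)\dd v}{v^2(v-1+t)}=\sum_{k\ge0}\frac{(1-t)^k}{(k+1)(k+2)}.
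\]
As $n\to\infty$, we have $\Gamma\to\int_0^1g(t)\int_t^1\omega(s)\dd s\dd t$. The function $\omega$ is convex, so it lies above its tangent at $1$: $\omega(s)\ge(1-1/e)+(1-2/e)(1-s)$. Integrating term by term,
\begin{align*}
\lim_{n\to\infty}\Gamma&\ge\Bigl(1-\frac1e\Bigr)\sum_{k\ge0}\frac1{(k+1)(k+2)^2}+\frac{1-2/e}2\sum_{k\ge0}\frac1{(k+1)(k+2)(k+3)}\\
&=\Bigl(1-\frac1e\Bigr)\Bigl(2-\frac{\pi^2}6\Bigr)+\frac{1-2/e}8>0.257.
\end{align*}
By \eqref{eq:alpha}, $\alpha<0.436$.

\emph{Part (iii).}
Take $n=2$. Let $\eta_1$ be a unit mass at some $v>1$, and let $\eta_2=0$. If the policy accepts player $0$ or sets $T_1>v$, then $\uns\le\ell<\OPT/2$ for small $\eps$. A robust deterministic policy must therefore reject player $0$ and set $T_1\le v$. By \eqref{eq:pool}, $q_1\ge\ell/(2v)$, and \eqref{eq:s} gives $\us\le1-\frac1{4v}+O(\eps)$. Letting $\eps\to0$ and then $v\downarrow1$ yields $\alpha\le3/8$.
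\end{proof}

\end{document}
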